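\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RH}{\mathbf{RH}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
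\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Logarithmic connections and Riemann-Hilbert morphism]
{Moduli of logarithmic connections in arbitrary dimension
and properness of the Riemann-Hilbert morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety with a simple normal
crossing divisor $D$, and let $M(P)$ be the moduli space of semistable
logarithmic connections on $(X,D)$ with Hilbert polynomial $P$.
We prove that the map which sends a connection to its monodromy and to the
characteristic polynomials of its residues is proper. No condition is
imposed on the residues. When the characteristic polynomials are fixed,
the moduli space is analytically isomorphic to a scheme which is projective
over the character variety of $X\setminus D$. As applications, we answer a
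question of Budur, Lerer and Wang on the surjectivity of the Riemann-Hilbert
morphism, and we prove that $M(P)$ is analytically locally trivial in smooth
families of pairs $(X,D)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$, let $D$ be a
simple normal crossing divisor on $X$ and put $U=X\setminus D$. The flat
sections of an integrable connection
$\nabla:E\to E\otimes\Omega^1_X(\log D)$ form a local system on $U$.
By Deligne \cite{De}, every local system is obtained in this way, but it is
obtained from many connections, because $E$ can be modified along $D$.
These modifications may depend on continuous parameters when a residue is
\emph{resonant}, that is, when two of its eigenvalues differ by a nonzero
integer. If $\dim X\geq2$, we can also modify $E$ along the intersections
of the components of $D$. This gives continuous families of sheaves which
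are not locally free, even if there is no resonance.

Nitsure \cite{Ni} constructed the moduli space $M(P)$ of semistable
logarithmic connections with Hilbert polynomial $P$. Monodromy defines a
holomorphic map
\[
 \RH:M(P)^{an}\longrightarrow M_B^{an}
\]
to the character variety of $U$. The purpose of this paper is to determine
the global structure of this map.

If $D$ is empty, Simpson \cite{Si2} proved that the moduli space of
integrable connections is analytically isomorphic to $M_B$. On curves the
problem has been solved for connections with parabolic structure.
Inaba, Iwasaki and Saito \cite{IIS} (for $\BP^1$ and rank two) and Inaba
\cite{In} (in general) proved that the Riemann-Hilbert morphism with fixed
exponents is proper, and Yamakawa \cite{Ya} identified the moduli space with
a moduli space of filtered local systems. In higher dimension, the results
on moduli spaces which we know concern non-resonant, locally free
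connections. A suitable open subset of the union of the $M(P)$ is mapped by
a local isomorphism onto the locus of irreducible representations
(\cite{NS}, \cite{BLW}). Bakker, Brunebarbe and Tsimerman \cite{BBT} showed
that the morphism of stacks is a surjective local isomorphism away from
resonance, and that it identifies connections with nilpotent residues and
local systems with unipotent local monodromy. The resonant fibers are left
aside there; see \cite[\S3.3]{Ba}. Even the image of $\RH$ has not been
known. Budur, Lerer and Wang \cite[Introduction]{BLW} pointed out that its
surjectivity had been assumed in earlier work, and that they knew neither a
proof nor a counterexample.

We prove in Theorem \ref{proper} that $\RH$ is proper relative to the
residues, in every dimension and rank. Theorem \ref{algebraic} is more
precise: after the characteristic polynomials of the residues are fixed,
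the moduli space has a second algebraic structure, for which $\RH$ is a
projective morphism. In Theorem \ref{image} we show that the answer to the
surjectivity question is positive over every component of $M_B$ containing
an irreducible representation, and negative in general. Theorem
\ref{painleve} gives the Painlev\'e property of isomonodromic deformation on
the whole of $M(P)$.

The proofs of properness on curves use the facts that the moduli space is
irreducible and that $\RH$ is bimeromorphic. These are not available in
higher dimension, where $\RH$ may contract a moduli space of positive
dimension to a point (Remark \ref{contracted}). We construct instead the
second algebraic structure directly, and deduce properness from geometric
invariant theory.

In section \ref{filtered}, we describe logarithmic connections by local
systems with a multi-filtration along each stratum of $D$. For a single
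connection this is a case of the logarithmic Riemann-Hilbert correspondence
of Ogus \cite{Og}. We need it for flat families, and we give a direct proof.

In section \ref{stability}, we express the Hilbert polynomial of a
logarithmic connection as a linear form in the ranks of its filtrations,
whose coefficients can be made positive. This is the main step. For locally
free connections it amounts to the residue formula of Ohtsuki \cite{Oh} and
Esnault and Viehweg \cite[Appendix B]{EV}. The idea of using such an
expression to match Gieseker stability with stability on a product of
Grassmannians is taken from the work of Kool \cite{Ko} on equivariant
sheaves on toric varieties.

In section \ref{moduli}, we construct the parameter space of filtered local
systems and compare it with that of connections. In section \ref{rh}, we
prove Theorems \ref{proper}, \ref{algebraic} and \ref{image}. In section
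\ref{deformation}, we prove Theorem \ref{painleve}.

\section{Main results}\label{results}

We write $D=\sum_{i\in I}D_i$ with each $D_i$ smooth and irreducible. We fix
an ample divisor $H$ on $X$ and a point $x\in U$. We put $\pi=\pi_1(U,x)$,
choose a meridian $\gamma_i\in\pi$ of each $D_i$, and write
$\be(\lambda)=\exp(-2\pi\sqrt{-1}\lambda)$.

\begin{Definition}
A \emph{logarithmic connection} is a torsion-free coherent sheaf $E$ on $X$
with an integrable connection $\nabla:E\to E\otimes\Omega^1_X(\log D)$.
Put $P_E(m)=\chi(E(mH))$. We call $E$ \emph{semistable} if
\[
 P_{E'}(m)/\rank E'\leq P_E(m)/\rank E\qquad(m\gg0)
\]
for every nonzero $\nabla$-invariant coherent subsheaf $E'\subset E$.
It is enough to test saturated subsheaves.
\end{Definition}

Fix the Hilbert polynomial $P$ of a sheaf of rank $r>0$. A logarithmic
connection is locally free on $U$, and a \emph{framing} is a basis of its
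fiber at $x$. We use the following results of Simpson
\cite[Theorems 4.7, 4.10 and \S5]{Si1}, applied to the ring of logarithmic
differential operators.
\begin{enumerate}
\item[(S1)] Flat families of framed semistable logarithmic connections with
Hilbert polynomial $P$ are represented by a quasi-projective scheme $R(P)$.
The quasi-projective moduli scheme $M(P)$ is its good quotient by $GL_r$.
\item[(S2)] $R(P)^{an}$ represents the corresponding functor on complex
spaces.
\item[(S3)] The analytification of a good quotient by a reductive group is
a universal categorical quotient of complex spaces.
\end{enumerate}
The statements (S1) and (S2) also hold for a smooth projective family of
pairs, compatibly with base change. Our schemes and complex spaces need
not be reduced.

Put $R_B=\Hom(\pi,GL_r)$ and $M_B=R_B/\!/GL_r$. The monodromy of the
universal family is an equivariant holomorphic map $R(P)^{an}\to R_B^{an}$,
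which induces $\RH$ by (S3).

We will see in section \ref{filtered} that $E$ is locally free at the smooth
points of $D$, and that the characteristic polynomial $\res_i(E)$ of its
residue along $D_i$ does not depend on the point. Let $A$ be the affine
space of tuples $c=(c_i)_{i\in I}$ of monic polynomials of degree $r$. We
obtain a morphism
\[
 \res=(\res_i)_{i\in I}:M(P)\longrightarrow A,
\]
and we denote its scheme-theoretic fiber over $c$ by $M(P,c)$.

\begin{Theorem}\label{proper}
The holomorphic map
\[
 (\RH,\res):M(P)^{an}\longrightarrow M_B^{an}\times A^{an}
\]
is proper.
\end{Theorem}

\begin{Theorem}\label{algebraic}
For every $c\in A$, there are a projective morphism of schemes
$M_B(P,c)\to M_B$ and an isomorphism of complex spaces
\[
 M(P,c)^{an}\stackrel{\sim}{\longrightarrow}M_B(P,c)^{an}
\]
whose composite with $M_B(P,c)^{an}\to M_B^{an}$ is $\RH$.
\end{Theorem}

\begin{Corollary}\label{consequences}
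\begin{enumerate}
\item $M(P)^{an}$ is holomorphically convex.
\item The image of $M(P,c)$ by $\RH$ is Zariski closed in $M_B$.
\item If $X=\BP^n$ with $n\geq2$, then $\res:M(P)\to A$ is a projective
morphism.
\end{enumerate}
\end{Corollary}

\begin{Theorem}\label{image}
Let $P$ run over all Hilbert polynomials of rank $r$.
\begin{enumerate}
\item The image of $\RH:\coprod_PM(P)^{an}\to M_B^{an}$ contains every
irreducible component of $M_B$ which contains an irreducible representation.
\item This map is not surjective if $X=\BP^2$, $D$ is a smooth conic and
$r=2$.
\end{enumerate}
\end{Theorem}

Finally, let $\cX\to T$ be a smooth projective morphism with connected
fibers over a smooth connected variety. Fix a relatively ample divisor, and
let $\cD\subset\cX$ be a simple normal crossing divisor such that all
intersections of its components are smooth over $T$. Let $M(\cX/T,P)$ be the
relative moduli space and $M_t(P)$ its fiber over $t$.

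\begin{Theorem}\label{painleve}
Every $t_0\in T$ has an analytic neighborhood $T_0$ over which
isomonodromic deformation gives an isomorphism
\[
 M_{t_0}(P)^{an}\times T_0\stackrel{\sim}{\longrightarrow}
 M(\cX/T,P)^{an}|_{T_0}.
\]
Monodromy and $\res$ are constant along the horizontal sections of this
product, and these trivializations differ by locally constant isomorphisms.
In particular, $M(\cX/T,P)$ is flat over $T$, and every path in $T$ has a
unique horizontal lift with any prescribed initial point.
\end{Theorem}

The last assertion is the geometric Painlev\'e property, which was proved
for parabolic connections on curves in \cite{IIS} and \cite{In}.

\section{Filtered local systems}\label{filtered}

For $y\in X$ we put $I(y)=\{i\mid y\in D_i\}$. A \emph{chart at $y$} is a
polydisc $\Delta$ centered at $y$, with coordinates $z=(z_i)_{i\in I(y)}$ and
$u=(u_l)$, such that $D_i\cap\Delta=\{z_i=0\}$ for $i\in I(y)$ and no other
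$D_i$ meets $\Delta$. A \emph{stratum} is a connected component $Z$ of an
intersection of some of the $D_i$; we include $Z=X$. We put
$I(Z)=\{i\mid Z\subset D_i\}$. The set $Z^\circ=\{y\in Z\mid I(y)=I(Z)\}$ is
connected, and we choose a point $y_Z\in Z^\circ$. The $i$-th unit vector
is denoted by $\one_i$.

Fix a finite union $\Lambda\subset\C$ of cosets of $\Z$. Take
$0<\epsilon<1/2$ so small that the discs
$B(a)=\{\lambda\mid|\lambda-a|<\epsilon\}$, $a\in\Lambda$, are disjoint.
The discs allow the eigenvalues of the residues to move.

Let $S$ be a complex space and $p:U\times S\to S$ the projection. By a
\emph{local system over $S$} we mean a locally free $p^{-1}\cO_S$-module $V$
of finite rank, such that the eigenvalues of the monodromies around the
$D_i$ lie in $\bigcup_{a\in\Lambda}\be(B(a))$.

For a chart $\Delta$ at $y$, the local monodromies $T_i$ ($i\in I(y)$) are
commuting automorphisms of $V|_{(\Delta\setminus D)\times S}$. For
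$\alpha\in\Lambda^{I(y)}$, let $V_{y,\alpha}$ be the direct summand on which
each $T_i$ has its eigenvalues in $\be(B(\alpha_i))$. It depends only on
$\alpha$ modulo $\Z^{I(y)}$. Applying the inverse of $\be|_{B(\alpha_i)}$ to
$T_i$, we obtain an endomorphism $\Theta_{i,\alpha}$ of $V_{y,\alpha}$ with
eigenvalues in $B(\alpha_i)$ and $\be(\Theta_{i,\alpha})=T_i$. Note that a
local subsystem defined near $y$ extends uniquely over
$\Delta\setminus D$ for every chart at $y$.

\begin{Definition}\label{def-filtration}
A \emph{filtration} $F$ of $V$ consists of local subsystems
$F_{y,\alpha}\subset V_{y,\alpha}$ for $y\in X$ and
$\alpha\in\Lambda^{I(y)}$, which are locally direct summands, such that
$F_{y,\emptyset}=V$ for $y\in U$ and
\begin{enumerate}
\item $F_{y,\alpha}\subset F_{y,\alpha+\one_i}$,
\item there is an integer $N\geq0$ such that $F_{y,\alpha}=0$ if
$\re\alpha_i<-N$ for some $i$,
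\item if $y'$ lies in a chart at $y$, then
$F_{y',\alpha'}=\sum_{\alpha|_{I(y')}=\alpha'}F_{y,\alpha}$ near $y'$.
\end{enumerate}
We call $F$ \emph{$N$-bounded} if moreover
$F_{y,\alpha+\one_i}=F_{y,\alpha}$ whenever $\re\alpha_i\geq N$.
\end{Definition}

By (3), $F_{y,\alpha}$ is locally constant for $y\in Z^\circ$. The function
$d(Z,\alpha)=\rank F_{y_Z,\alpha}$, which we assume to be constant on $S$,
is the \emph{type} of $F$. Consider
\[
 M_y=\bigoplus_\alpha F_{y,\alpha}\ \subset\
 M^0_y=\bigoplus_{\re\alpha_i\geq-N\ (i\in I(y))}V_{y,\alpha},
\]
where we identify local systems with their modules of multivalued sections.
These are graded $\cO_S[z]$-modules, $z_i$ acting as the inclusion of
degree $\one_i$. The module $M_y^0$ is locally free of finite rank.
If $S$ is a point, it follows that $M_y$ is finitely generated. Comparing
ranks, we see that every filtration is $N$-bounded for large $N$.

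For a multivalued section $v$ of $V_{y,\alpha}$, the section
\[
 j_\alpha(v)=\prod_{i\in I(y)}z_i^{\Theta_{i,\alpha}}\,v
\]
of $V\otimes\cO$ on $(\Delta\setminus D)\times S$ is single valued, and
\begin{equation}\label{j}
 j_{\alpha+\one_i}(v)=z_i\,j_\alpha(v),\qquad
 \nabla j_\alpha(v)=\sum_ij_\alpha(\Theta_{i,\alpha}v)\frac{dz_i}{z_i}.
\end{equation}
Let $\iota:U\times S\to X\times S$ be the inclusion. On $\Delta\times S$ we
define $\cE(V,F)\subset\iota_*(V\otimes\cO)$ as the $\cO$-submodule generated
by all the $j_\alpha(F_{y,\alpha})$.

\begin{Proposition}\label{equivalence}
\begin{enumerate}
\item These submodules glue to an $S$-flat family $\cE(V,F)$ of logarithmic
connections with monodromy $V$. Its formation commutes with base change.
\item Let $S$ be the spectrum of an artinian local $\C$-algebra with residue
field $\C$. Then $\cE$ is an equivalence from filtered local systems over
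$S$ to flat families of logarithmic connections whose local monodromies have
eigenvalues in $\bigcup_a\be(B(a))$.
\item If $S$ is a point, the saturated invariant subsheaves of $\cE(V,F)$
are the $\cE(W,F\cap W)$, where $W\subset V$ is a local subsystem.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Take $y'\in\Delta$ and a chart at $y'$ with coordinates $z'_i$ and maps
$j'_{\alpha'}$. Near $y'$ there are units $g_i$ such that $z_i=g_iz'_i$ for
$i\in I(y')$ and $z_i=g_i$ for $i\in I(y)\setminus I(y')$. For
$\alpha'=\alpha|_{I(y')}$ we have
\begin{equation}\label{change}
 j_\alpha=j'_{\alpha'}\circ
 \exp\Bigl(\sum_{i\in I(y)}\Theta_{i,\alpha}\log g_i\Bigr).
\end{equation}
The exponential is an automorphism of $F_{y,\alpha}\otimes\cO$. So
$j_\alpha(F_{y,\alpha})$ and $j'_{\alpha'}(F_{y,\alpha})$ generate the same
module near $y'$. By Definition \ref{def-filtration} (3), the local
definitions agree.

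The maps $j_\alpha$ identify $\cO\otimes_{\cO_S[z]}M^0_y$ with a locally free
extension $L_N$ of $V\otimes\cO$, which is a Deligne extension. Since
$\cO_{\Delta\times S}$ is flat over $\cO_S[z]$, we have
\begin{equation}\label{tensor}
 \cE(V,F)|_{\Delta\times S}=\cO_{\Delta\times S}\otimes_{\cO_S[z]}M_y
 \subset L_N.
\end{equation}
The module $M_y$ is finitely generated over $\cO_S[z]$ and flat over
$\cO_S$. Hence $\cE(V,F)$ is coherent, flat over $S$ and compatible with
base change. Its fibers are torsion-free by \eqref{tensor}, and the
connection is logarithmic by \eqref{j}.

(2) First let $S$ be a point, and let $E$ be a logarithmic connection with
monodromy $V$. Since $E$ is locally free in codimension one, $E|_U$ has
regular singularities. The analytic isomorphism $E|_U\cong L_N|_U$ is
therefore algebraic (\cite[II, 4.1 and 5.9]{De}), and $E\subset L_N$ for
large $N$. Put
\[
 F_{y,\alpha}=\{v\in V_{y,\alpha}\mid j_\alpha(v)\in E_y\},
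\]
where $E_y$ is the analytic stalk. By \eqref{j} this space is stable under
the $\Theta_{i,\alpha}$, hence under the $T_i$, and conditions (1) and (2)
of Definition \ref{def-filtration} hold.

Let $\fm$ be the maximal ideal at $y$. Every element of $L_{N,y}$ has a
Taylor expansion with terms $u^bj_\alpha(v)$. The commuting operators
$\nabla_{z_i\partial/\partial z_i}$ and $\nabla_{u_l\partial/\partial u_l}$
preserve $E_y$ and $\fm^kL_{N,y}$. Their joint spectra on the spaces
$u^bj_\alpha(V_{y,\alpha})$ are disjoint for distinct $(\alpha,b)$. So each
term of an element of $E_y$ lies in $E_y+\fm^kL_{N,y}$ for all $k$, and
hence in $E_y$ by Krull's intersection theorem. If $u^bj_\alpha(v)\in E_y$,
differentiation in $u$ gives $j_\alpha(v)\in E_y$. Using Krull's theorem
again, we obtain $E_y=\cO_yM_y$.

By coherence, $M_y$ generates $E$ near $y$. A graded submodule of $M^0_{y'}$
is recovered from the $\cO_{y'}$-module which it generates, by taking terms
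of Taylor expansions. Thus \eqref{change} gives condition (3) for $y'$ near
$y$. In particular $F$ is locally constant along each $Z^\circ$. The strata
of a chart at $y$ are connected and accumulate at $y$, so (3) holds on the
whole chart. Hence $E=\cE(V,F)$ for a unique $F$.

A morphism of local systems commutes with the $j_\alpha$, so it extends to
the logarithmic connections if and only if it preserves the filtrations.
This proves the equivalence over a point. The functor
$\cO_y\otimes_{\C[z]}(-)$ is exact and kills no nonzero finitely generated
graded module. Therefore $E\mapsto F_{y,\alpha}(E)$ preserves exact
sequences.

Now let $\cO_S$ have length $\ell$ and maximal ideal $\mathfrak n$, and let
$E$ be a flat family with closed fiber $\bar E$. Then $E$ is a successive
extension of $\ell$ copies of $\bar E$. So it is a logarithmic connection
over $\C$ with an action of $\cO_S$, and $F_{y,\alpha}(E)$ is an
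$\cO_S$-module of length $\ell\cdot\dim F_{y,\alpha}(\bar E)$. Generators of
$\mathfrak n$ give an exact sequence $E^{\oplus g}\to E\to\bar E\to0$, whence
\[
 F_{y,\alpha}(E)/\mathfrak nF_{y,\alpha}(E)=F_{y,\alpha}(\bar E).
\]
Thus $F_{y,\alpha}(E)$ is free. It is a direct summand of $V$, since the
inclusion is injective modulo $\mathfrak n$. This proves (2).

(3) A saturated invariant subsheaf of $E=\cE(V,F)$ is of the form
$E\cap\iota_*(W\otimes\cO)$, and conversely. Its filtration is $F\cap W$ by
the formula for $F_{y,\alpha}$ above.
\end{proof}

By \eqref{tensor} we have
\begin{equation}\label{fiber}
 \cE(V,F)|_{\{y\}\times S}=\bigoplus_\alpha
 \Bigl(F_{y,\alpha}\Big/\sum_iF_{y,\alpha-\one_i}\Bigr),
\end{equation}
and the residue $\Gamma_i$ along $D_i$ acts on the summand of degree
$\alpha$ by $\Theta_{i,\alpha}$. If $I(y)=\{i\}$, then $M_y$ is locally free
over $\cO_S[z_i]$, and
\begin{equation}\label{residue}
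 \res_i=\prod_{a\in\Lambda}
 \det\bigl(t-\Theta_{i,a}\bigm|F_{y,a}/F_{y,a-1}\bigr).
\end{equation}
This does not depend on $y\in D_i^\circ$. Every logarithmic connection is of
the form $\cE(V,F)$ for a suitable $\Lambda$, so the assertions used to
define $\res$ are proved.

\section{Hilbert polynomial and stability}\label{stability}

In this section $S$ is a point. For strata $Z\subset Y$ and
$\lambda\in\C^{I(Z)}$, we define a cohomology class on $Z$ by the power
series
\[
 \tau_{Y,Z}(\lambda)=\prod_{i\in I(Y)}\exp(-\lambda_iD_i)
 \prod_{j\in I(Z)\setminus I(Y)}\frac{\exp(-\lambda_jD_j)-1}{D_j}.
\]
The case $Y=X$ of the next lemma is the formula of \cite{Oh} and \cite{EV}.

\begin{Lemma}\label{chern}
Let $Y$ be a stratum and let $Q$ be a locally free $\cO_Y$-module with an
integrable connection $\nabla:Q\to Q\otimes_{\cO_X}\Omega^1_X(\log D)$. Then
\[
 \ch(Q)=\sum_{Z\subset Y}\ \sum_\lambda\
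 (Z\hookrightarrow Y)_*\,\tau_{Y,Z}(\lambda),
\]
where $\lambda$ runs over the joint eigenvalues of $(\Gamma_i)_{i\in I(Z)}$
on $Q|_Z$, counted with multiplicity.
\end{Lemma}

\begin{proof}
The residues $\Gamma_i$ ($i\in I(Z)$) are commuting holomorphic
endomorphisms of $Q|_Z$. Their joint eigenvalues are constant, because $Z$
is compact and connected.

Choose Hermitian metrics on $Q$ and on the $\cO_X(D_i)$. Let $\nabla^0$ be
the $(1,0)$-part of the Chern connection of $Q$, let $\mathcal K$ be its
curvature and put $\omega=\frac{\sqrt{-1}}{2\pi}\mathcal K$. Put
$\eta_i=\partial\log|s_i|^2$, where $s_i$ is the canonical section of
$\cO_X(D_i)$. Then $\eta_i$ is a $C^\infty$ section of $\Omega^1_X(\log D)$
with residue $1$ along $D_i$, and the smooth form
$\frac{\sqrt{-1}}{2\pi}\bar\partial\eta_i$ represents $D_i$.

Put $D'=\sum_{j\notin I(Y)}D_j\cap Y$. By the exact sequence
\[
 0\longrightarrow\Omega^1_Y(\log D')\longrightarrow\Omega^1_X(\log D)|_Y
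 \longrightarrow\cO_Y^{I(Y)}\longrightarrow0,
\]
the difference $\beta=\nabla-\nabla^0-\sum_{i\in I(Y)}\Gamma_i\eta_i$ is a
$C^\infty$ section of $\mathcal End(Q)\otimes\Omega^1_Y(\log D')$. Its
residue along $D_j\cap Y$ is $\Gamma_j$, and outside $D'$ we have
\[
 \mathcal K=-\bar\partial\beta-\sum_{i\in I(Y)}\Gamma_i\bar\partial\eta_i.
\]
Let $f$ be a holomorphic endomorphism of $Q$ and let $k\geq1$. Apply the
identity of currents $\bar\partial(dz/z)=2\pi\sqrt{-1}\,[z=0]$ to
$\Tr(f\beta\omega^{k-1})$. In the Dolbeault cohomology of $Y$ we obtain
\begin{align*}
 [\Tr(f\omega^k)]={}&-\sum_{i\in I(Y)}D_i\cdot[\Tr(f\Gamma_i\omega^{k-1})]\\
 &-\sum_{j\notin I(Y)}(D_j\cap Y\hookrightarrow Y)_*
 [\Tr(f\Gamma_j\omega^{k-1})|_{D_j\cap Y}].
\end{align*}
The restriction of $Q$ to a smaller stratum inherits a connection, so the
same identity holds there.

Start with $f=1$ and apply the identity $k$ times. We get one term for each
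sequence $(i_1,\dots,i_k)$ and each component $Z$ of
$Y\cap D_{i_1}\cap\dots\cap D_{i_k}$. This term is the direct image from $Z$
of
\[
 (-1)^k\Tr(\Gamma_{i_1}\cdots\Gamma_{i_k}|_Z)\cdot
 D_{i_1}\cdots D_{i_k}\Big/\prod_{j\in I(Z)\setminus I(Y)}D_j,
\]
where the quotient is taken as a monomial. The trace equals
$\sum_\lambda\lambda_{i_1}\cdots\lambda_{i_k}$. Dividing by $k!$ and summing
over $k\geq0$, we obtain the formula.
\end{proof}

Fix $N$ and consider the finite set
\[
 K=\{(Z,\alpha)\mid\alpha\in\Lambda^{I(Z)},\
 -N\leq\re\alpha_i<N+1\text{ for all }i\in I(Z)\}.
\]
Put $K^+=K\setminus\{(X,\emptyset)\}$. An $N$-bounded type is determined by
its values on $K$. For $\kappa=(Z,\alpha)\in K$ we write
$F_\kappa=F_{y_Z,\alpha}$. We call $a\in\Lambda$ \emph{high} if
$N\leq\re a<N+1$. Let $Y\supset Z$ be the stratum such that $I(Y)$ is the
set of $i\in I(Z)$ for which $\alpha_i$ is not high, and put
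\[
 w_\kappa(\lambda;m)=\int_Z\exp(mH)\,\td(Y)\,\tau_{Y,Z}(\lambda).
\]
This is a polynomial in $\lambda$ and $m$, of degree at most $\dim Z$ in
$m$. If no $\alpha_i$ is high, then $Y=Z$, and the coefficient of
$m^{\dim Z}$ is $(H^{\dim Z}\cdot Z)/(\dim Z)!>0$.

\begin{Proposition}\label{hilbert}
If $F$ is $N$-bounded, then the Hilbert polynomial of $E=\cE(V,F)$ is
\[
 P_E(m)=\sum_{\kappa=(Z,\alpha)\in K}\ \sum_\lambda w_\kappa(\lambda;m),
\]
where $\lambda$ runs over the $d(\kappa)$ joint eigenvalues of
$(\Theta_{i,\alpha})_{i\in I(Z)}$ on $F_\kappa$.
\end{Proposition}

\begin{proof}
For $(Y,\beta)\in K$ with no $\beta_i$ high, we define the \emph{cell}
\[
 C(Y,\beta)=\{(y,\alpha)\mid y\in Y,\ \alpha|_{I(Y)}=\beta,\
 \re\alpha_j\geq N\text{ for }j\in I(y)\setminus I(Y)\}.
\]
The cells partition the set of pairs $(y,\alpha)$ with all
$\re\alpha_i\geq-N$. The function
\[
 h(y,\alpha)=\sum_{i\in I(y)}\max(0,N-\re\alpha_i)
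\]
is constant on each cell. Number the cells $C_1,C_2,\dots$ so that $h$ is
non-decreasing. Then $C_1=C(X,\emptyset)$. Put $F^k_{y,\alpha}=F_{y,\alpha}$
if $(y,\alpha)\in C_1\cup\dots\cup C_k$, and $F^k_{y,\alpha}=0$ otherwise.

We check that $F^k$ is a filtration. When we pass from $(y,\alpha)$ to
$(y,\alpha+\one_i)$, or to $(y',\alpha|_{I(y')})$ for $y'$ in a chart at
$y$, either the cell is unchanged or $h$ strictly decreases. This gives (1)
and the inclusion $\supset$ in (3) of Definition \ref{def-filtration}. The
sum in (3) for $F$ is already attained by those $\alpha$ with
$\re\alpha_j\geq N$ for all $j\notin I(y')$. For these, $(y,\alpha)$ and
$(y',\alpha')$ lie in the same cell. This gives the other inclusion.

We obtain an increasing chain of subconnections $E^k=\cE(V,F^k)$ of $E$
which ends with $E$. Put $E^0=0$. Let $C_k=C(Y,\beta)$ and $Q=E^k/E^{k-1}$.
By \eqref{tensor}, $Q$ vanishes outside $Y$, and at $y\in Y$ it is
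associated with the graded module
\[
 \Bigl(\bigoplus_\alpha F_{y,\alpha}\Bigr)\otimes
 \C[z_j\mid j\in I(y)\setminus I(Y)].
\]
Here $\alpha|_{I(Y)}=\beta$, the other entries of $\alpha$ are high, and
$z_i$ acts as zero for $i\in I(Y)$. So $Q$ is a locally free $\cO_Y$-module.
For $Z\subset Y$, its fiber at $y_Z$ is the sum of these $F_{(Z,\alpha)}$,
and the residues are the $\Theta_{i,\alpha}$.

Apply Lemma \ref{chern} and the Riemann-Roch theorem on $Y$ to $Q$. Each
$\kappa\in K$ contributes to exactly one cell, so the sum over the cells is
the asserted formula.
\end{proof}

\begin{Proposition}\label{weights}
Fix $\Lambda$, $N$ and $r$, and let $\epsilon$ be sufficiently small. Then
the following hold for $N$-bounded filtered local systems $(V,F)$ of rank at
most $r$.
\begin{enumerate}
\item The Hilbert polynomial of $\cE(V,F)$ depends only on the type $d$.
We denote it by $P_d$.
\item There are positive integers $w_\kappa$ $(\kappa\in K^+)$, independent
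of $(V,F)$, such that $\cE(V,F)$ is semistable if and only if
\begin{equation}\label{inequality}
 \frac{\sum_{\kappa\in K^+}w_\kappa\dim(F_\kappa\cap W)}{\rank W}
 \leq\frac{\sum_{\kappa\in K^+}w_\kappa\dim F_\kappa}{\rank V}
\end{equation}
for every nonzero local subsystem $W\subset V$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For each of the finitely many functions $d:K\to\{0,\dots,r\}$, put
\[
 P_d(m)=\sum_{\kappa=(Z,\alpha)\in K}d(\kappa)\,w_\kappa(\alpha;m).
\]
By Proposition \ref{hilbert}, if $E$ has type $d$, then the coefficients of
$P_E-P_d$ are $O(\epsilon)$, uniformly in $E$. On the other hand,
$(\dim X)!\,P_E$ has integer coefficients. Hence $P_E=P_d$ as soon as
$\epsilon$ is small, which proves (1).

Fix such an $\epsilon$, and let $\mathcal T$ be the finite set of types which
occur. Taking real parts, we have
\begin{equation}\label{linear}
 P_d(m)=\sum_{\kappa\in K}d(\kappa)\,v_\kappa(m)\qquad(d\in\mathcal T),
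\end{equation}
where $v_{(Z,\alpha)}$ is a real polynomial of degree at most $\dim Z$. Its
coefficient of $m^{\dim Z}$ is positive if no $\alpha_i$ is high. We now
make all these coefficients positive.

Let $i\in I(Z)$, let $Z'\supset Z$ be the stratum with
$I(Z')=I(Z)\setminus\{i\}$ and let $(Z',\alpha')\in K$. By Definition
\ref{def-filtration} (3) and $N$-boundedness, every $d\in\mathcal T$
satisfies
\[
 \sum_{a\text{ high}}d\bigl(Z,(\alpha',a)\bigr)-d(Z',\alpha')=0.
\]
Multiply each of these relations by $Cm^{\dim Z}$, with $C\gg0$, and add
them all to \eqref{linear}. Since $\dim Z<\dim Z'$, the negative term does
not change the coefficient of $m^{\dim Z'}$ in $v_{(Z',\alpha')}$. The
positive terms increase by at least $C$ the coefficient of $m^{\dim Z}$ in
each $v_{(Z,\alpha)}$ with a high entry. So we may assume that all
$v_\kappa(m)$ are positive for $m\gg0$.

Choose an integer $m_0$ so large that all $v_\kappa(m_0)>0$, and that the
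finitely many polynomials $P_d/d(X,\emptyset)$ of nonzero types
$d\in\mathcal T$ compare at $m_0$ as they do for $m\gg0$. The linear system
\[
 \sum_{\kappa\in K}d(\kappa)\,w_\kappa=P_d(m_0)\qquad(d\in\mathcal T)
\]
has integer coefficients and a positive real solution. Hence it has a
positive rational solution $(w_\kappa)$.

The filtration $F\cap W$ is again $N$-bounded. By Proposition
\ref{equivalence} (3), semistability is now equivalent to
\eqref{inequality}, because the term $\kappa=(X,\emptyset)$ adds the same
constant to both sides. It remains to clear denominators.
\end{proof}

\section{Moduli of filtered local systems}\label{moduli}

Fix $c\in A$, and let $\Lambda$ be the union of the cosets of the roots of
the $c_i$. Let $m_{i,a}$ be the multiplicity of $a\in\Lambda$ as a root of
$c_i$. Let $A_\epsilon\subset A^{an}$ be the open neighborhood of $c$
consisting of those $c'$ such that $c'_i$ has exactly $m_{i,a}$ roots in
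$B(a)$ for all $i$ and $a$. We denote its inverse image in $R(P)^{an}$ by
$R(P)_\epsilon$.

\begin{Lemma}\label{bounded}
There is an integer $N$, independent of $\epsilon$, such that the filtration
of every member of $R(P)_\epsilon$ is $N$-bounded.
\end{Lemma}

\begin{proof}
Let $Z$ be a stratum and $i\in I(Z)$. Consider the set of pairs
$(E,\mu)\in R(P)\times\C$ such that $\mu$ is an eigenvalue of $\Gamma_i$ on
$E\otimes k(y_Z)$. It is the support of the cokernel of $\mu-\Gamma_i$ on a
coherent algebraic sheaf, so it is Zariski closed. By \eqref{fiber} and
\eqref{residue}, such a $\mu$ differs by an integer from a root of
$\res_i(E)$. So our set is the union of its closed subsets
\[
 \{\res_i(E)(\mu-k)=0\},\qquad k\in\Z.
\]
Since $\C$ is uncountable, finitely many of them suffice.

Thus these eigenvalues are bounded on $R(P)_\epsilon$, independently of
$\epsilon<1/2$. By \eqref{fiber}, there is an $N$ such that each $M_{y_Z}$ is
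generated in degrees $\alpha$ with all $|\re\alpha_i|\leq N$. Then $F$ is
$N$-bounded.
\end{proof}

We fix this $N$, and then take $\epsilon$ and $(w_\kappa)$ as in Proposition
\ref{weights}. Let $\Omega\subset R_B^{an}$ be the open set on which the
eigenvalues of all $\rho(\gamma_i)$ lie in $\bigcup_a\be(B(a))$. It is the
inverse image of an open subset of $M_B^{an}$.

Let $d$ be the type of an $N$-bounded filtered local system of rank $r$, and
put
\[
 \Gr_d=\prod_{\kappa\in K^+}\Gr(d(\kappa),\C^r).
\]
We linearize the action of $SL_r$ on $R_B\times\Gr_d$ by the product of the
$w_\kappa$-th powers of the Pl\"ucker line bundles. Let $\cG_d$ be the
semistable locus. Since the linearization is ample, there is a good quotient
\[
 q:\cG_d\longrightarrow\cG_d/\!/SL_r,
\]
and $\cG_d/\!/SL_r$ is projective over $M_B$. Scalar matrices act trivially
on $\cG_d$, so $q$ is also a good quotient by $GL_r$.

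\begin{Lemma}\label{representable}
Framed filtered local systems of type $d$ are represented by a
$GL_r$-invariant closed complex subspace
$\cB_d\subset\Omega\times\Gr_d^{an}$. The points $(V,F)$ for which
$\cE(V,F)$ is semistable form the open subspace
$\cB_d^{ss}=\cB_d\cap\cG_d^{an}$.
\end{Lemma}

\begin{proof}
For each $Z$, choose a path in $U$ from $x$ to a point close to $y_Z$. Then
a framed filtered local system over $S$ gives a holomorphic map
$\rho:S\to\Omega$ and subbundles $F_\kappa\subset\cO_S^r$ for $\kappa\in K$.
These data determine $F$, by $N$-boundedness and by transport along the
$Z^\circ$. More precisely, any $F_{y,\alpha}$, transported to $x$ along any
path, is either zero or of the form $\rho(g)F_\kappa$, where $g\in\pi$ and
$\kappa\in K$ do not depend on $\rho$ or $F$.

Conversely, suppose that $\rho$ and subbundles $F_\kappa$ of ranks
$d(\kappa)$ are given. We need these expressions to define local subsystems
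consistently, and to satisfy condition (1) and the inclusion $\supset$ in
condition (3) of Definition \ref{def-filtration}. These requirements are all
of the form $\rho(g)F_\kappa\subset F_{\kappa'}$. The requirement
$F_{y,\alpha}\subset V_{y,\alpha}$ says that a spectral projector, which is
holomorphic on $\Omega$, is the identity on $F_\kappa$. Together they define
a closed complex subspace $\cB_d$.

On $\cB_d$, the right hand side of condition (3) is the direct sum of those
$F_{y,\alpha}$ for which $\alpha_j$ is high for all $j\notin I(y')$. This is
a subbundle whose rank depends only on $d$. Since $d$ is the type of some
filtration, the two sides have the same rank, and so they are equal. This
proves the first assertion.

By the relative Hilbert-Mumford criterion \cite[Corollary 1.1]{GHH}, the
semistability of $(\rho,(F_\kappa))$ is tested by the one-parameter
subgroups along which $\rho$ has a limit. These are the subgroups whose
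weight filtration of $\C^r$ is $\rho$-invariant. As in
\cite[Proposition 4.3]{MFK}, the Mumford weight of such a subgroup is a
positive linear combination of the numbers
\[
 \sum_{\kappa\in K^+}w_\kappa
 \bigl(d(\kappa)\dim W-r\dim(F_\kappa\cap W)\bigr),
\]
where $W$ runs over the steps of the filtration. Every invariant subspace
$0\neq W\neq\C^r$ arises as the only step of such a filtration. So the point
lies in $\cG_d$ if and only if \eqref{inequality} holds, and Proposition
\ref{weights} completes the proof.
\end{proof}

Let $\mathcal T(P,c)$ be the finite set of types $d$ as above which satisfy
\[
 P_d=P,\qquad d(D_i,a)-d(D_i,a-1)=m_{i,a}\quad(i\in I,\ a\in\Lambda).
\]
We put $\cB=\coprod_{d\in\mathcal T(P,c)}\cB_d^{ss}$.

\begin{Proposition}\label{isomorphism}
The functor $\cE$ induces a $GL_r$-equivariant isomorphism of complex spaces
$\Phi:\cB\to R(P)_\epsilon$, which is compatible with the maps to
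$R_B^{an}$.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{equivalence} (1) to the universal object over $\cB$.
The fibers of the resulting family are semistable with Hilbert polynomial
$P$, and their residues lie in $A_\epsilon$ by \eqref{residue}. By (S2) we
obtain an equivariant holomorphic map $\Phi$.

Take a point of $R(P)_\epsilon$ with values in an artinian local algebra. By
Proposition \ref{equivalence} (2), it comes from a unique framed filtered
local system. The type of the latter is that of its closed fiber. It lies in
$\mathcal T(P,c)$ by Lemma \ref{bounded}, Proposition \ref{weights} (1) and
\eqref{residue}. By Lemma \ref{representable} we get a unique point of
$\cB$ over the given one.

Thus $\Phi$ is bijective on points with values in artinian local algebras.
It is therefore bijective and induces isomorphisms of completed local rings.
Such a holomorphic map is an isomorphism.
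\end{proof}

\section{Riemann-Hilbert correspondence}\label{rh}

We use the following consequence of the theory of Kempf and Ness, due to
Neeman \cite{Ne}. If $q$ is a good quotient of a complex scheme of finite
type by a reductive group, then every compact subset of the quotient is the
image by $q$ of a compact set of points with closed orbits.

\medskip\noindent
{\bf Proof of Theorem \ref{proper}.}
Let $(E_k)$ be a sequence in $M(P)$ such that $\RH(E_k)\to\chi$ and
$\res(E_k)\to c$. We have to find a convergent subsequence. Apply section
\ref{moduli} to $c$. By Proposition \ref{isomorphism}, after passing to a
subsequence, the $E_k$ are the images of points $b_k\in\cB_d^{ss}$ for a
single $d$.

Since $\cG_d/\!/SL_r$ is projective over $M_B$, the points $q(b_k)$ lie in a
compact set. So there are points $b'_k$ with closed orbits, all lying in a
compact subset of $\cG_d$, such that $q(b'_k)=q(b_k)$. Then $b'_k$ lies in
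the closure of the orbit of $b_k$, and this closure is the same in the
Zariski and the analytic topology. We may assume that $b'_k$ converges to a
point $b\in\cG_d$.

The point $b$ lies over $\chi$. The eigenvalues of $\gamma_i$ in $\chi$ are
the images by $\be$ of the roots of $c_i$. Hence $b$, as well as each
$b'_k$, lies in $\Omega\times\Gr_d$. Now $\cB_d^{ss}$ is invariant and closed
in $\cG_d^{an}\cap(\Omega\times\Gr_d^{an})$, so it contains all $b'_k$ and
$b$. The map $\cB_d^{ss}\to M(P)^{an}$ is continuous and invariant, so it
sends $b'_k$ to $E_k$. Therefore $E_k$ converges to the image of $b$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{algebraic}.}
For $d\in\mathcal T(P,c)$, we show that the fiber of
$\res:\cB_d\to A_\epsilon$ over $c$ is algebraic. Multiplication of
polynomials gives an isomorphism
\[
 \prod_{i,a}\Sym^{m_{i,a}}B(a)\stackrel{\sim}{\longrightarrow}A_\epsilon.
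\]
The map $\be$ induces an isomorphism
$\Sym^mB(a)\to\Sym^m\be(B(a))$, which takes the characteristic polynomial
of a matrix $\Theta$ to that of $\be(\Theta)$. By \eqref{residue}, our fiber
is therefore defined, as a complex subspace of $\cB_d$, by the equations
\begin{equation}\label{graded}
 \det\bigl(t-T_i\bigm|F_{y_{D_i},a}/F_{y_{D_i},a-1}\bigr)
 =(t-\be(a))^{m_{i,a}}\qquad(i\in I,\ a\in\Lambda).
\end{equation}
These equations imply
\begin{equation}\label{total}
 \det(t-\rho(\gamma_i))=\prod_a(t-\be(a))^{m_{i,a}}\qquad(i\in I).
\end{equation}
The closed subscheme of $R_B$ defined by \eqref{total} lies in $\Omega$.
On it, by the Cayley-Hamilton theorem, the spectral projectors are
polynomials with constant coefficients in the local monodromies. Hence both
the conditions defining $\cB_d$ and the equations \eqref{graded} are
algebraic over it. So the fiber is the analytification of an invariant
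closed subscheme $B_d(c)\subset R_B\times\Gr_d$. We define
\[
 M_B(P,c)=\coprod_{d\in\mathcal T(P,c)}(B_d(c)\cap\cG_d)/\!/SL_r.
\]
Each term is a closed subscheme of $\cG_d/\!/SL_r$, so $M_B(P,c)$ is
projective over $M_B$.

Let $R(P,c)$ be the fiber of $R(P)$ over $c$. Its good quotient is $M(P,c)$.
Proposition \ref{isomorphism} gives an equivariant isomorphism
\[
 \coprod_d(B_d(c)\cap\cG_d)^{an}\stackrel{\sim}{\longrightarrow}R(P,c)^{an}
\]
over $R_B^{an}$. By (S3) it induces the required isomorphism of quotients.
\hfill$\square$

\medskip\noindent
{\bf Proof of Corollary \ref{consequences}.}
Assertion (1) follows from Theorem \ref{proper}, since $M_B\times A$ is
affine. Assertion (2) follows from Theorem \ref{algebraic}.

In case (3), the group $\pi$ is abelian and generated by the $\gamma_i$, by
the theorem of Fulton and Deligne \cite{De2} and the Lefschetz theorem.
So a semisimple representation is a sum of characters, which are determined
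by their values on the $\gamma_i$. If $\res(E)$ stays in a compact set,
these values stay in a compact subset of $\C^\times$, and $\RH(E)$ stays in
a compact set. Thus $\res$ is proper by Theorem \ref{proper}. It is
projective because $M(P)$ is quasi-projective.
\hfill$\square$

\medskip
For Theorem \ref{image} (1) we approximate by irreducible representations,
as is done on curves in \cite{In}.

\medskip\noindent
{\bf Proof of Theorem \ref{image}.}
(1) Irreducibility is a Zariski open condition. So every point $\chi$ of
such a component is a limit of irreducible local systems $V_k$. Let
$\Lambda$ be the inverse image by $\be$ of the set of eigenvalues of the
$\gamma_i$ in $\chi$. Take $\epsilon$ as in Proposition \ref{weights} for
$N=0$. For large $k$ we give $V_k$ the $0$-bounded filtration
\[
 F_{y,\alpha}=
 \begin{cases}
 (V_k)_{y,\alpha}&\text{if }\re\alpha_i\geq0\text{ for all }i\in I(y),\\
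 0&\text{otherwise}.
 \end{cases}
\]
The connection $E_k=\cE(V_k,F)$ is semistable, because $V_k$ is irreducible.
Only finitely many types occur, so we may assume that the $E_k$ have the
same Hilbert polynomial $P$. The sequence $\res(E_k)$ is bounded by
\eqref{residue}. By Theorem \ref{proper} a subsequence converges in $M(P)$,
and its limit is mapped to $\chi$.

(2) Here $\pi=\Z/2\Z$, generated by the meridian. Let $\sigma$ be its
nontrivial character, and suppose that $\RH(E)=[1\oplus\sigma]$. Since $\pi$
is finite, the monodromy of $E$ is $1\oplus\sigma$. Take
$\Lambda=\frac12\Z$. For $y\in D$, each $V_{y,a}$ is one of the two
summands, so every filtration is a direct sum. By Proposition
\ref{equivalence} we have $E=E_1\oplus E_\sigma$ as a connection.

Since $D$ is smooth, the summands are line bundles, with residues $a\in\Z$
and $b\in\frac12+\Z$ respectively. By Lemma \ref{chern} their degrees are
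$-2a$ and $-2b$. One is even and the other is odd, so $E$ is not
semistable. Hence $[1\oplus\sigma]$ is not in the image for any $P$.
\hfill$\square$

\begin{Remark}\label{contracted}
In Theorem \ref{algebraic}, $\RH$ need not be bimeromorphic onto its image,
even without resonance. Let $D\subset\BP^2$ be the union of four general
lines. For each of its six double points $y$, choose a line
$\ell_y\subset\C^2$, and put
\[
 E=\ker\Bigl(\cO_{\BP^2}^{\oplus2}\longrightarrow
 \bigoplus_y(\C^2/\ell_y)\otimes k(y)\Bigr).
\]
The trivial connection induces a logarithmic connection on $E$, with
$c_i=t^2$ for all $i$. For a line $W\subset\C^2$, the subsheaf
$E\cap(W\otimes\cO)$ has colength $\#\{y\mid\ell_y\neq W\}$ in
$W\otimes\cO$. So $E$ is stable if the $\ell_y$ are distinct. Two such
connections are isomorphic only if the configurations $(\ell_y)$ differ by
an element of $GL_2$. Hence $\dim M(P,c)\geq3$. On the other hand, $\pi$ is
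abelian and generated by meridians, so $\RH$ maps all of $M(P,c)$ to the
trivial representation.
\end{Remark}

\section{Isomonodromic deformation}\label{deformation}

\noindent
{\bf Proof of Theorem \ref{painleve}.}
After an \'etale base change near $t_0$, we may assume that the components
of $\cD$ have connected fibers and that $\cX\setminus\cD\to T$ has a
section. We use this section for framings. Write $(X,D)$ for the fiber over
$t_0$, and $R(\cX/T,P)$ for the relative framed moduli space.

Choose a polydisc $T_0$ centered at $t_0$ with the following two properties.
First, $\cX|_{T_0}$ is covered by finitely many charts of the form
$\Delta\times T_0$, where $\Delta$ is a chart of $(X,D)$. Secondly, there is
a $C^\infty$ trivialization $\cX|_{T_0}\cong X\times T_0$ which respects
each component of $\cD$. Such a trivialization is obtained by integrating
lifts of vector fields which are tangent to these components.

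Definition \ref{def-filtration} depends only on the topology of the
stratification and on the meridians. So a filtered local system $(V,F)$ on
$(X,D)$ over $S$ extends uniquely to $(\cX,\cD)|_{T_0}$, and its restriction
$(V_t,F_t)$ to any fiber gives an equivalence between the filtered local
systems of the two fibers. We extend framings horizontally along the
section.

Proposition \ref{equivalence} (1) does not use compactness, so we can apply
it on $\cX|_{T_0}$. We obtain a sheaf $\widetilde\cE$ on
$\cX|_{T_0}\times S$ with an integrable logarithmic connection relative to
$S$. This is the isomonodromic deformation of $\cE(V,F)$. The formula for
$j_\alpha$ does not involve the coordinates of $T_0$. Hence
\begin{equation}\label{product}
 \widetilde\cE|_{\Delta\times T_0\times S}
 \text{ is the pull-back of }\cE(V,F)|_{\Delta\times S}.
\end{equation}
In particular, $\widetilde\cE$ is flat over $T_0\times S$, and its
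restriction over $t$ is $\cE(V_t,F_t)$.

Let $S$ be a point. By flatness, for every local subsystem $W$ the Hilbert
polynomial of $\cE(W_t,F_t\cap W_t)$ is independent of $t$. By Proposition
\ref{equivalence} (3) and \eqref{residue}, the Hilbert polynomial, the
semistability and the value of $\res$ of $\cE(V_t,F_t)$ are therefore
independent of $t$.

Now fix $c\in A$ and take $S=\cB\cong R(P)_\epsilon$ as in Proposition
\ref{isomorphism}. By (S2), the family $\widetilde\cE$ defines an
equivariant holomorphic map over $T_0$
\[
 \Psi_c:R(P)_\epsilon\times T_0\longrightarrow
 R(\cX/T,P)^{an}|_{A_\epsilon\times T_0}.
\]
Apply Proposition \ref{equivalence} (2) on the fibers over $t_0$ and over
$t$. Together with the preceding paragraph, it shows that the fiber of
$\Psi_c$ over $t$ is bijective on artinian points. So each fiber of $\Psi_c$
is an isomorphism.

It follows that $\Psi_c$ is bijective and induces surjections of analytic
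local rings. Let $J$ be the kernel of one of these surjections, at a point
over $t$. The source of $\Psi_c$ is flat over $T_0$, so $J/\fm_tJ=0$, and
$J=0$ by Nakayama's lemma. Hence $\Psi_c$ is an isomorphism.

The restriction of $\widetilde\cE$ to the complement of $\cD$ is determined
by $V$, and \eqref{product} then determines $\widetilde\cE$ without
reference to $\Lambda$ or $\epsilon$. So the maps $\Psi_c$ agree on the
overlaps of their domains. They glue to an equivariant isomorphism
\[
 R(P)^{an}\times T_0\stackrel{\sim}{\longrightarrow}R(\cX/T,P)^{an}|_{T_0}.
\]
By (S3) we obtain the asserted trivialization of $M(\cX/T,P)^{an}$. It is
defined by $\widetilde\cE$, so it does not depend on the section used for
framings. Monodromy and $\res$ are constant along its horizontal sections
by construction.

Near any $t_1\in T_0$, the sheaf $\widetilde\cE$ is also the isomonodromic
deformation of its own restriction over $t_1$, because the extension of a
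filtered local system is unique. So trivializations with different centers
differ by locally constant isomorphisms. A path in $T$ is covered by
finitely many of the sets $T_0$, and hence has a unique horizontal lift with
any given initial point. Finally, a product is flat over $T_0$, and flatness
can be checked after analytification.
\hfill$\square$

\end{document}
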